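\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheoremA}{Theorem A}
\newtheorem*{maintheoremB}{Theorem B}
\newtheorem*{maintheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\title[Ellipsoids and Polynomial Inertial Waves]
{A Characterization of Ellipsoids by Polynomial Inertial Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

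\begin{abstract}
In a rotating ellipsoid, every polynomial flow is a finite sum of polynomial inertial modes. We prove that no other bounded Lipschitz domain with algebraic boundary has this property. Equivalently, ellipsoids are the only such containers in which the linearized rotating Euler equation has polynomial solutions for all polynomial data. The axis of rotation is fixed, and no bound on degrees, convexity or symmetry is assumed. The proof uses the complex sheets of the boundary and periods on the complexified contours of constant depth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The small motions of an ideal fluid that fills a bounded domain $\Omega\subset\R^3$ and rotates about the axis $e=(0,0,1)$ are governed by
\begin{equation}\label{euler}
u_t+e\times u=-\nabla p,\qquad \Div u=0,\qquad u\cdot\nu=0\ \text{ on }\partial\Omega,
\end{equation}
where $\nu$ is the unit normal. This system can be written as $u_t=iPu$, where $P$ is a bounded self-adjoint operator, the Poincar\'e operator. Its eigenvectors are the inertial modes \cite{Gre}. The eigenvalue problem is a boundary value problem for a hyperbolic equation, and its solutions can be very singular, for example in a spherical shell \cite{RGV}.

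Ellipsoids behave much better. Bryan \cite{Bry} found polynomial modes in spheroids. Backus and Rieutord \cite{BR} and Ivers \cite{Ive} proved that in any ellipsoid $P$ preserves the polynomial flows of degree at most $n$, for every $n$. Here a \emph{polynomial flow} is a polynomial vector field that is divergence free and tangent to the boundary. Colin de Verdi\`ere and Vidal \cite{CV} gave two more proofs and determined the asymptotic distribution of the eigenvalues. So in an ellipsoid \eqref{euler} reduces exactly to linear algebra on polynomials. We decide whether this can happen in any other container.

The question is meaningful when $\partial\Omega$ lies in an algebraic surface, and this is automatic if the polynomial flows are dense (Lemma \ref{flows}). We call a bounded Lipschitz domain of this kind an \emph{algebraic container}, and we denote by $\psi$ a nonzero real polynomial of least degree vanishing on $\partial\Omega$. Cylinders, polyhedra, spherical shells and solid tori are examples.

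We first show that solvability at the single frequency $0$ almost determines the container.

\begin{maintheoremA}[Theorem \ref{thmA}]
Let $\Omega$ be an algebraic container. Suppose that every polynomial flow can be written as $g+Pv$, where $g$ and $v$ are polynomial flows and $Pg=0$. Then, after a horizontal translation and up to a constant factor,
\begin{equation}\label{bent}
\psi=\bigl(z-\ell-A(Q)\bigr)^2-c\,(1-Q)^k .
\end{equation}
Here $Q(x,y)$ is a positive definite quadratic form, $\ell(x,y)$ is a real linear form, $A$ is a real polynomial in one variable, $c>0$ and $k\ge1$. Moreover $\Omega=\{\psi<0,\ Q<1\}$.
\end{maintheoremA}

This domain is an ellipsoid when $k=1$ and $A$ is constant. In all the other cases there are no polynomial waves at all.

\begin{maintheoremB}[Theorem \ref{thmB}]
Let $\Omega$ be an algebraic container with $\psi$ as in \eqref{bent}. If $k\ge2$ or $A$ is not constant, then $P$ has no polynomial eigenvector with nonzero eigenvalue.
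\end{maintheoremB}

Our question is the counterpart for rotating fluids of the conjecture of Khavinson and Shapiro \cite{KS}, which predicts that only on ellipsoids does the Dirichlet problem have polynomial solutions for all polynomial data. Lundberg and Render \cite{LR} proved that conjecture when the degree of the solution exceeds that of the datum by a bounded amount. Shao and Zhan \cite{SZ} proved it for plane domains bounded by finitely many disjoint Jordan curves. In dimension three it is open, and the main obstacle is the lack of any control on degrees. For inertial waves, Theorems A and B give a complete answer without such control.

\begin{maintheoremC}[Theorem \ref{thmC}]
For an algebraic container $\Omega$, the following are equivalent.
\begin{enumerate}
\item $\Omega$ is an ellipsoid.
\item For every $n$, $P$ preserves the polynomial flows of degree at most $n$.
\item Every polynomial flow is a finite sum of polynomial inertial modes.
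\item Every solution of \eqref{euler} that starts from a polynomial flow is a polynomial flow at all times.
\item For every polynomial flow $f$ there are uncountably many $\lambda\in\C$ for which $(P-\lambda)v=f$ is solved by a polynomial flow $v$.
\end{enumerate}
\end{maintheoremC}

The implication $(1)\Rightarrow(2)$ is the theorem of \cite{BR,Ive}. We know of no earlier converse, even under the degree condition (2).

Two classical ideas enter the proof of Theorem A. Steady flows follow the contours of constant depth, and by Greenspan's mean circulation theorem the steady part of a flow is determined by its circulation around these contours \cite{Gre}. We take the circulation around all cycles of the complexified contours, as one does for Abelian integrals in the infinitesimal Hilbert problem \cite[Section 26]{IY}. These functionals annihilate the unknown pressure, and there are too many of them unless the contours are copies of $\C^*$. A positivity argument then shows that the contours are ellipses.

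Section \ref{sec2} collects the facts that we need on the Poincar\'e operator and on polynomials in two variables. Section \ref{sec3} contains the proofs of the three theorems and ends with a remark on what they leave open.

\section{Preliminaries}\label{sec2}

\subsection{The Poincar\'e Operator and Polynomial Flows}
Throughout, $\Omega\subset\R^3$ is a bounded connected open set with Lipschitz boundary. The coordinates are $x,y,z$. Polynomials have complex coefficients unless they are said to be real.

\begin{definition}
Let $\cH$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega;\C^3)$, and let $\Pi$ be the orthogonal projection onto $\cH$. The \emph{Poincar\'e operator} is
\[
P:\cH\to\cH,\qquad Pv=i\,\Pi(e\times v).
\]
We write $\cV$ for the space of polynomial vector fields in $\cH$, and $\cV_n$ for those of degree at most $n$. A \emph{polynomial mode} is an eigenvector of $P$ that lies in $\cV$.
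\end{definition}

By the divergence theorem, $\cV$ consists of the polynomial fields $v$ with $\Div v=0$ and $v\cdot\nu=0$ almost everywhere on $\partial\Omega$. So it is the space of polynomial flows. The field $Pv$ differs from $i\,e\times v$ by a gradient, and therefore
\begin{equation}\label{curlP}
\curl(Pv)=-i\,\partial_zv .
\end{equation}

\begin{theorem}[\cite{BR,Ive}; see also {\cite[Theorem 2.1]{CV}}]\label{known}
If $\Omega$ is an ellipsoid, in any position relative to $e$, then $P\cV_n\subset\cV_n$ for all $n$.
\end{theorem}

We will use the following elementary fact. If a nonzero polynomial $F$ divides $v\cdot\nabla F$, then each irreducible factor $\sigma$ of $F$ divides $v\cdot\nabla\sigma$.

\begin{lemma}\label{flows}
\begin{enumerate}
\item If $\cV$ is dense in $\cH$, then $\Omega$ is an algebraic container.
\item Let $\Omega$ be an algebraic container. Then $\psi$ is square free. Each of its irreducible factors can be taken real and has a real zero at which its gradient does not vanish. Moreover
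\[
\cV=\{v\in\C[x,y,z]^3:\ \Div v=0,\ \ \psi\mid v\cdot\nabla\psi\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The determinant of any three fields in $\cV$ vanishes on $\partial\Omega$. So it suffices to show that these determinants are not all zero. If they were, there would be a nonzero polynomial field $\alpha$ with $\alpha\cdot v=0$ for all $v\in\cV$, hence for all $v\in\cH$. This is impossible, because a smooth divergence free field with compact support in $\Omega$ can take any value at a given point of $\Omega$.

(2) Minimality of the degree shows that $\psi$ is square free. Let $\sigma$ be a factor of $\psi$ that is irreducible over $\R$. Again by minimality, $(\psi/\sigma)\nabla\sigma$ is nonzero at some point of $\partial\Omega$. Near this point $\partial\Omega$ lies in the smooth surface $\{\sigma=0\}$, and by invariance of domain it contains an open piece of that surface. In particular $\sigma$ is not a constant times the product of two conjugate polynomials, so it is irreducible over $\C$. The open piece is Zariski dense in the complex zero set of $\sigma$. Hence $\sigma\mid v\cdot\nabla\sigma$ for all $v\in\cV$, which gives one inclusion.

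The set $\{\psi=0,\ \nabla\psi=0\}$ has dimension at most one. So $\nabla\psi$ is a nonzero normal vector at almost every point of $\partial\Omega$, and the other inclusion follows.
\end{proof}

\subsection{Polynomials in Two Variables and Their Periods}\label{twovar}
Put $R=\C[x,y]$. From now on $\Delta=\partial_x^2+\partial_y^2$, the gradient of a function of $(x,y)$ is taken in the plane, and $\{F,G\}=F_xG_y-F_yG_x$. We record the identity
\begin{equation}\label{comm}
2F=\Delta(x^2F)-2x\,\Delta(xF)+x^2\Delta F .
\end{equation}

Let $h\in R$ be nonconstant, and write $h=\varphi(\Phi)$ with $\varphi\in\C[t]$ and $\Phi\in R$ of least possible degree. Then $\Phi$ is not a composite polynomial. It is classical that all but finitely many fibres $F_t=\{\Phi=t\}\subset\C^2$ are then irreducible \cite{Ste}, and that $\Phi$ is a locally trivial smooth fibration outside a finite set of values. We call $t$ \emph{general} if it avoids both finite sets.

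If $\chi\in R$ satisfies $\{\chi,h\}=0$, then $\chi$ is constant on the general fibres, so $\chi\in\C[\Phi]$. When $h$ is real, this applies to the real and imaginary parts of $\Phi$, so we may take $\Phi$ and $\varphi$ real.

The derivation $D=\{\Phi,\cdot\}$ is tangent to the fibres and has no zero on a smooth fibre. Let $\omega$ be the $1$-form on such a fibre with $\omega(D)=1$. If $*dG=G_x\,dy-G_y\,dx$, then on the fibre
\begin{equation}\label{restr}
dG=(DG)\,\omega,\qquad *dG=(\nabla G\cdot\nabla\Phi)\,\omega .
\end{equation}

\begin{lemma}\label{span}
Let $F_t$ be smooth and irreducible, and suppose that $N\in R$ does not vanish identically on $F_t$. Then the forms $qN\omega$, $q\in R$, represent all classes in $H^1(F_t,\C)$.
\end{lemma}

\begin{proof}
Since $F_t$ is a smooth affine curve, each class is represented by a regular algebraic $1$-form $\alpha$. Choose a regular function $G$ that agrees to high order with a local primitive of $\alpha$ at each of the finitely many zeros of $N$. Then $\alpha-dG$ is divisible by $N$.
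\end{proof}

The next result goes back to H.~Saito and Suzuki, and was proved algebraically by Miyanishi and Sugie.

\begin{theorem}[\cite{Suz,MS}]\label{cstar}
Suppose that the general fibre of $\Phi\in R$ is isomorphic to $\C^*$. Then there are $\xi,\eta\in R$ with $R=\C[\xi,\eta]$, and a constant $t_*$, such that
\[
\Phi-t_*=\xi^\alpha\bigl(\xi^l\eta+p(\xi)\bigr)^\beta .
\]
Here $\alpha,\beta$ are coprime positive integers, $l\ge0$, and $p$ is a polynomial of degree less than $l$, with $p=0$ if $l=0$.
\end{theorem}

\section{Containers with polynomial inertial waves}\label{sec3}

In this section $\Omega$ is an algebraic container. Until the end of the proof of Theorem \ref{thmA} we assume:
\begin{equation}\tag{Z}\label{Z}
\text{for every $f\in\cV$ there are $g,v\in\cV$ with $f=g+Pv$ and $Pg=0$.}
\end{equation}

Write $\psi=\sum_{i=0}^mc_iz^i$ with $c_i\in R$ and $c_m\ne0$. A vertical line through $\Omega$ meets $\partial\Omega$ at least twice, so $m\ge2$. Let $L$ be a splitting field of $\psi$ over $\C(x,y)$. The derivations $\partial_x,\partial_y$ extend to $L$. We call the $m$ distinct roots $\zeta\in L$ of $\psi$ the \emph{sheets}. By Lemma \ref{flows}, every $v\in\cV$ is tangent to every sheet, whether or not it is part of $\partial\Omega$:
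\begin{equation}\label{tangent}
v_3=v_1\zeta_x+v_2\zeta_y\qquad\text{at }z=\zeta .
\end{equation}
For $q\in R[z]$ put
\[
I_\zeta(q)=\int_0^\zeta\psi q\,dz\ \in L .
\]
The map $I_\zeta$ is $R$-linear. We begin by turning \eqref{Z} into one scalar equation for each sheet.

\begin{lemma}\label{sheet}
The polynomial $\psi$ has no nonconstant factor in $R$. For every $q\in R[z]$ there are $b,\phi,\chi,g_3\in R$ such that, for all sheets $\zeta$,
\begin{align}
g_3&=-\{\chi,\zeta\},\label{geo}\\
\Delta I_\zeta(q)&=b+\{\phi,\zeta\}+\Div(\zeta\nabla\chi)-\zeta\{g_3,\zeta\}.\label{main}
\end{align}
\end{lemma}

\begin{proof}
Put $F=\psi q$. The field $f=(F_y,-F_x,0)$ lies in $\cV$ by Lemma \ref{flows}. By \eqref{Z} and \eqref{curlP}, after multiplying $v$ by $-i$, there are $g,v\in\cV$ with
\[
\partial_zg=0,\qquad \partial_zv=\curl(f-g).
\]
Since $\Div g=0$, we have $g=(\chi_y,-\chi_x,g_3)$ with $\chi,g_3\in R$. Equation \eqref{tangent} for $g$ is \eqref{geo}. Next,
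\[
\curl(f-g)=\bigl(F_{xz}-\partial_yg_3,\ F_{yz}+\partial_xg_3,\ -\Delta F+\Delta\chi\bigr).
\]
Integrating in $z$ and using $\Div v=0$, we find $b,\phi\in R$ with
\begin{align*}
v_1&=F_x-z\,\partial_yg_3-\chi_x+\phi_y,\\
v_2&=F_y+z\,\partial_xg_3-\chi_y-\phi_x,\\
v_3&=-\int_0^z\Delta F\,dz+z\Delta\chi+b .
\end{align*}
Because $F$ vanishes at $z=\zeta$, we have
\[
\Delta I_\zeta(q)=\int_0^\zeta\Delta F\,dz+(F_x\zeta_x+F_y\zeta_y)\big|_{z=\zeta}.
\]
So equation \eqref{tangent} for $v$ is \eqref{main}.

Finally, suppose that $\sigma\in R$ is an irreducible factor of $\psi$, and take $q=z^2$. Modulo $\sigma$,
\[
0\equiv v_1\sigma_x+v_2\sigma_y\equiv z^2\,(\psi/\sigma)(\sigma_x^2+\sigma_y^2)+(\text{terms of degree at most $1$ in $z$}).
\]
By Lemma \ref{flows}, $\sigma$ divides neither $\psi/\sigma$ nor $\sigma_x^2+\sigma_y^2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{monic}
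The leading coefficient $c_m$ is constant.
\end{lemma}

\begin{proof}
Suppose that $c_m$ has an irreducible factor $\sigma$. Extend the $\sigma$-adic absolute value from $\C(x,y)$ to $L$. It is at most $1$ on $R$ and equals $1$ on $\C^*$. By Lemma \ref{sheet}, some $c_i$ is not divisible by $\sigma$, so $|c_i/c_m|>1$. Hence some sheet has $|\zeta|>1$.

The right side of \eqref{main} is an $R$-linear combination of $1,\zeta,\zeta_x,\zeta_y,\zeta\zeta_x,\zeta\zeta_y$. So $|\Delta I_\zeta(q)|$ is bounded independently of $q$. By \eqref{comm} and $R$-linearity, so is $|I_\zeta(q)|$. On the other hand,
\[
I_\zeta(z^j)=\zeta^{j+1}\sum_{i=0}^m\frac{c_i\zeta^i}{i+j+1}
=\frac{\zeta^{j+1}\rho(j)}{(j+1)\cdots(j+m+1)},
\]
where $\rho$ is a nonzero polynomial over $L$ of degree at most $m$. Let $\varepsilon>0$ be the largest absolute value of a coefficient of $\rho$. By Lagrange interpolation, any $m+1$ consecutive integers include one with $|\rho(j)|\ge\varepsilon$. Thus $|I_\zeta(z^j)|$ is unbounded, a contradiction.
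\end{proof}

From now on we take $c_m=1$.

\begin{lemma}\label{two}
We have $\psi=(z-a)^2-h$ with real $a,h\in R$ and $h$ nonconstant. There is a bounded component $U$ of $\{h>0\}\subset\R^2$ such that $\Omega=\{(x,y)\in U,\ \psi<0\}$.
\end{lemma}

\begin{proof}
Suppose first that all differences of sheets are constant. Then each sheet is $-c_{m-1}/m$ plus a constant, and the real zero set of $\psi$ is a union of parallel graphs over $\R^2$. All components of its complement are unbounded. But $\Omega$ contains such a component, because $\partial\Omega\subset\{\psi=0\}$. This is impossible, so there are two sheets for which $H=\zeta_2-\zeta_1$ is not constant. By \eqref{geo}, every $\chi$ in Lemma \ref{sheet} satisfies $\{\chi,H\}=0$.

Suppose that there is a third sheet $\zeta_3$. Choose a point $o\in\C^2$ near which the sheets are holomorphic functions with distinct values and $dH\neq0$. Let $(\cO,\fm)$ be the local ring of holomorphic germs at $o$, and consider the $R$-linear map
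\[
J:R[z]\to\cO^2,\qquad J=(I_{\zeta_2}-I_{\zeta_1},\ I_{\zeta_3}-I_{\zeta_1}).
\]
By Hermite interpolation, there is a polynomial $W(z)$ with arbitrary prescribed values and with zero derivative at the roots of $\psi(o,z)$. Taking $q=W'(z)/\psi(o,z)$, we see that $J$ is onto modulo $\fm$. By Nakayama's lemma it is onto modulo $\fm^{n+2}$ for every $n$. The map $\Delta:\cO/\fm^{n+2}\to\cO/\fm^n$ is onto as well. So the pairs $\Delta J(q)$ fill $(\cO/\fm^n)^2$, a space of dimension $n(n+1)$.

Now compute $\Delta J(q)$ from \eqref{geo} and \eqref{main}. The term $b$ cancels. The class modulo $\fm^n$ is a linear function of $\phi$ modulo $\fm^{n+1}$ and of $\chi$ modulo $\fm^{n+2}$. Near $o$, the polynomial $\chi$ is a holomorphic function of $H$. Therefore
\[
n(n+1)\le\tfrac12(n+1)(n+2)+(n+2),
\]
which fails for large $n$. Hence $m=2$, and $\psi$ has the stated form with $h=H^2/4$.

Each point of $\Omega$ lies on a vertical segment between two zeros of $\psi$, so $\Omega\subset\{\psi<0\}$. As $\Omega$ is connected and $\psi$ vanishes on $\partial\Omega$, it is a component of this set.
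\end{proof}

The sheets are now $a\pm\sqrt h$. Equation \eqref{geo} says that $\{\chi,h\}=0$ and $g_3=-\{\chi,a\}$. For $q\in R$, the difference of the two integrals $I_\zeta(q)$ is $-\frac43h^{3/2}q$. Subtracting the two equations \eqref{main} and dividing by $2$ gives
\[
-\tfrac23\Delta(h^{3/2}q)=\{\phi,\sqrt h\}+\Div(\sqrt h\,\nabla\chi)-\{g_3,a\sqrt h\}.
\]
By the Leibniz rule, $\{g_3,a\sqrt h\}=\{g_3\sqrt h,a\}+\{ag_3,\sqrt h\}$. We rescale $q$ and absorb $ag_3$ into $\phi$. Write $h=\varphi(\Phi)$ as in Section \ref{twovar}, with $\varphi$ and $\Phi$ real. We conclude that for every $q\in R$ there are $\phi\in R$ and $\chi\in\C[\Phi]$ with
\begin{equation}\label{depth}
\Delta(h^{3/2}q)=\Div(\sqrt h\,\nabla\chi)+\bigl\{\sqrt h\,\{\chi,a\},a\bigr\}+\{\phi,\sqrt h\}.
\end{equation}
The fibres of $\Phi$ are the complexified contours of constant depth.

\begin{lemma}\label{power}
The polynomial $\varphi$ has exactly one root $t_1$, possibly multiple.
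\end{lemma}

\begin{proof}
If $\varphi$ has $r$ distinct roots, then $\varphi'$ has $r-1$ roots, counted with multiplicity, that are not roots of $\varphi$. So it suffices to exclude a value $t_0$ with $\varphi'(t_0)=0\ne\varphi(t_0)$.

Fix a branch of $\sqrt\varphi$ near such a value. Then $d\sqrt h$ vanishes at every point of $F_{t_0}$. The restriction to $F_{t_0}$ of the right side of \eqref{depth} therefore depends only on the first two derivatives at $t_0$ of $\chi$, viewed as a polynomial in $\Phi$. So the restrictions of the functions $\Delta(h^{3/2}q)$ lie in a space $W$ of dimension at most two. By \eqref{comm}, the restriction of every $q\in R$ lies in $W+xW+x^2W$. This is absurd, since $F_{t_0}$ is infinite.
\end{proof}

It follows that $\Phi=t_1$ on $\partial U$ and $\Phi\ne t_1$ in $U$. So for a general value $t_0\in\Phi(U)$, the set $F_{t_0}\cap U$ is a compact smooth real curve. Each of its components is a periodic orbit of $D$, and the integral of $\omega$ over it is the period of the orbit. In particular, $\omega$ is not exact on $F_{t_0}$.

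We now apply the period functionals to \eqref{depth}. Let $B\subset\C\setminus\{t_1\}$ be a small disc of general values centred at $t_0$, and fix a branch of $\sqrt\varphi$ on $B$. We identify all the spaces $H^1(F_t,\C)$, $t\in B$, with one space $V$. For $G\in R$, let $[G]:B\to V$ be the holomorphic function whose value at $t$ is the class of $G\omega$ on $F_t$. Put
\[
N=\Phi_x^2+\Phi_y^2,\qquad E=N+(Da)^2=(Dx)^2+(Dy)^2+(Da)^2,
\]
and
\[
\Lambda(q)=\tfrac32\varphi'(t)\,[qN]+\varphi(t)\,[\nabla q\cdot\nabla\Phi].
\]
Equation \eqref{depth} says that the holomorphic $1$-form
\[
*d(h^{3/2}q)-\sqrt h\,\bigl(*d\chi+\{\chi,a\}\,da\bigr)-\phi\,d\sqrt h
\]
is closed on $\Phi^{-1}(B)$. So the class of its restriction to $F_t$ does not depend on $t$. The last term restricts to zero, which removes the unknown $\phi$. By \eqref{restr}, for every $q\in R$ there are $\rho_q\in\C[t]$ and $C_q\in V$ with
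\begin{equation}\label{period}
\Lambda(q)=\rho_q(t)\,[E]+\varphi(t)^{-1/2}C_q .
\end{equation}
Here $\rho_q$ is the derivative of $\chi$ with respect to $\Phi$. The definition of $\Lambda$ also gives
\begin{equation}\label{shift}
\Lambda(\Phi q)-t\,\Lambda(q)=\varphi(t)\,[qN].
\end{equation}

\begin{lemma}\label{circle}
After a real affine change of $\Phi$, there is $\xi\in R$ such that $R=\C[\xi,\bar\xi]$, $\Phi=\xi\bar\xi$ and $t_1=1$. Here the bar conjugates the coefficients of a polynomial in $x,y$.
\end{lemma}

\begin{proof}
By \eqref{period} and \eqref{shift}, every $\varphi\,[qN]$ lies in the sum of $\C[t]\,[E]$ and the finite-dimensional space $\varphi^{-1/2}(V+tV)$. Apply this to $q,\Phi q,\Phi^2q,\dots$ and take a linear combination that removes the second summand. We obtain a nonzero polynomial $\rho$ with $\rho\,\varphi\,[qN]\in\C[t]\,[E]$. Hence $[q_1N]\wedge[q_2N]=0$ on $B$ for all $q_1,q_2\in R$.

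The polynomial $N$ is positive on $F_{t_0}\cap U$, so Lemma \ref{span} gives $\dim V\le1$. Since $\omega$ is not exact, $\dim V=1$. A smooth connected affine curve with first Betti number one has genus zero and two punctures. So the general fibre is $\C^*$, and Theorem \ref{cstar} applies.

In the notation of that theorem, put $\theta=\xi^l\eta+p(\xi)$. The curve $F_{t_0}$ has a coordinate $s\in\C^*$ in which $\xi$ and $\theta$ are constant multiples of $s^\beta$ and $s^{-\alpha}$. The bracket $\{\eta,\xi\}$ is a nonzero constant, so on this curve $D\xi$ is a constant multiple of $\xi^l/\theta$. Thus $\omega=d\xi/D\xi$ is a constant multiple of
\[
s^{\beta(1-l)-\alpha}\,\frac{ds}{s}.
\]
This form is not exact, so $\alpha=\beta(1-l)$. Hence $l=0$, $\alpha=\beta=1$ and $\Phi-t_*=\xi\eta$. The number $t_*$ is the only critical value of the real polynomial $\Phi$. So it is real, and we may assume that $t_*=0$.

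Now $D\xi=\epsilon\xi$ and $D\eta=-\epsilon\eta$, where $\epsilon=\{\eta,\xi\}$. The real vector field $D$ has a periodic orbit on which $\xi\ne0$, so $\epsilon$ is purely imaginary. Then $\bar\xi$ lies in the eigenspace of $D$ for $-\epsilon$, which is $\eta\,\C[\Phi]$. As $\bar\xi$ is irreducible, it is a constant multiple of $\eta$. After multiplying $\Phi$ by a real constant we have $\Phi=\xi\bar\xi$.

On $\R^2$ this polynomial is nonnegative and has a single zero, while $\Phi=t_1$ on the infinite set $\partial U$. So $t_1>0$, and a further scaling gives $t_1=1$.
\end{proof}

\begin{theorem}\label{thmA}
Let $\Omega$ be an algebraic container satisfying \eqref{Z}. Then, after a horizontal translation and up to a constant factor, $\psi$ has the form \eqref{bent}, and $\Omega=\{\psi<0,\ Q<1\}$.
\end{theorem}

\begin{proof}
Normalize $\Phi$ as in Lemma \ref{circle}. Equations \eqref{period} and \eqref{shift} hold for this choice, and $D\xi=\epsilon\xi$ with $\epsilon$ purely imaginary and nonzero. Every $G\in R$ has a finite expansion $G=\sum_{j\in\mathbb Z}G_j$ with $DG_j=j\epsilon G_j$. For $j\ge0$ we have $G_j\in\xi^j\C[\Phi]$ and $G_{-j}\in\bar\xi^j\C[\Phi]$. If $G$ is real, then $G_{-j}=\overline{G_j}$. We view $G_0$ as a polynomial in $t$. Since $\omega=d\xi/(\epsilon\xi)$, we may identify $V$ with $\C$ in such a way that $[G]=G_0(t)$.

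In \eqref{period}, both $\Lambda(q)$ and $\rho_qE_0$ are now polynomials. As $\varphi$ is not constant, this forces $C_q=0$. Then \eqref{shift} gives
\begin{equation}\label{divides}
E_0\ \text{ divides }\ \varphi\cdot(qN)_0\qquad\text{for all }q\in R .
\end{equation}

We claim that $E_0$ has no root $\tau\ne0$. The number $E_0(1)$ is an average of the positive function $E$ over the real curve $|\xi|=1$, so $\tau=1$ is not a root. If $\tau\ne0,1$ is a root, then $(qN)_0(\tau)=0$ for all $q$, by \eqref{divides}. Taking $q=\xi^j$ and $q=\bar\xi^j$ shows that $N$ vanishes on $F_\tau$. The tangent of the smooth connected curve $F_\tau$ then has one of the constant directions $(1,\pm i)$, so $F_\tau$ is a line. But $F_\tau\cong\C^*$. This proves the claim, and so $E_0=Ct^r$ with $C>0$.

For real $(x,y)$ with $\Phi(x,y)=t$, the formula $E=(Dx)^2+(Dy)^2+(Da)^2$ gives
\[
Ct^r=2|\epsilon|^2\sum_{j\ge1}j^2\bigl(|x_j|^2+|y_j|^2+|a_j|^2\bigr).
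\]
Each of $|x_j|^2,|y_j|^2,|a_j|^2$ is a polynomial in $t$ that is divisible by $t^j$ and nonnegative for $t\ge0$. Letting $t\to0$ and $t\to\infty$, we see that each is a constant multiple of $t^r$. The map $(\xi,\bar\xi)\mapsto(x,y)$ has invertible differential at the origin, so $|x_1|^2$ has a simple zero at $t=0$. Hence $r=1$. Therefore $x_j=y_j=a_j=0$ for $|j|\ge2$, and $x_1,y_1,a_1$ are constant multiples of $\xi$.

Write $x=\alpha\xi+\bar\alpha\bar\xi+x_0(\Phi)$ and $y=\beta\xi+\bar\beta\bar\xi+y_0(\Phi)$ with $\alpha,\beta\in\C$. The Jacobian
\[
\frac{\partial(x,y)}{\partial(\xi,\bar\xi)}
=(\alpha\bar\beta-\bar\alpha\beta)+(\alpha y_0'-\beta x_0')\,\xi-(\bar\alpha y_0'-\bar\beta x_0')\,\bar\xi
\]
is a nonzero constant. Its three terms lie in different eigenspaces of $D$. So the first is nonzero and the other two vanish, which gives $x_0'=y_0'=0$.

Thus $\xi$ is an affine function of $x,y$. After a translation, $Q=\Phi$ is a positive definite quadratic form and $a=\ell+A(Q)$, with $\ell=a_1+a_{-1}$ and $A=a_0$. By Lemma \ref{power}, $h=c(1-Q)^k$. The set $U$ is a bounded component of $\{h>0\}$, so $U=\{Q<1\}$ and $c>0$.
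\end{proof}

Next we treat the nonzero frequencies. Condition \eqref{Z} is no longer assumed.

\begin{theorem}\label{thmB}
Let $\Omega$ be an algebraic container with $\psi$ as in \eqref{bent}, where $k\ge2$ or $A$ is not constant. If $v\in\cV$ and $Pv=\lambda v$ with $\lambda\ne0$, then $v=0$.
\end{theorem}

\begin{proof}
Put $d=\max(k,2\deg A)\ge2$. Give $x$ and $y$ weight $1$, and give $z$ weight $d$. The part of highest weight of $\psi$ is
\[
\psi^*=(z-\alpha Q^{d/2})^2-\beta Q^d,
\]
where $(\alpha,\beta)\ne(0,0)$, and $\alpha=0$ if $d$ is odd. So $\psi^*$ vanishes on a graph $z=\gamma Q^{d/2}$ with $\gamma\in\C^*$.

Suppose that $v\ne0$. Let $n$ be the least integer such that $v_1$ and $v_2$ have weight at most $n$ and $v_3$ has weight at most $n+d-1$. Let $w=(w_1,w_2,w_3)\neq0$ consist of the parts of exactly these weights. Taking parts of highest weight in the two conditions of Lemma \ref{flows} gives $\Div w=0$ and $\psi^*\mid w\cdot\nabla\psi^*$. So $w$ is tangent to every component of $\{\psi^*=0\}$, and hence to the graph above. In particular,
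\begin{equation}\label{rim}
w_3=\tfrac d2\,\gamma\,(w_1Q_x+w_2Q_y)\qquad\text{when }Q=1,\ z=\gamma .
\end{equation}

By \eqref{curlP} we have $\partial_zv=i\lambda\curl v$. The first two components of this equation express $\partial_yv_3$ and $\partial_xv_3$ as linear combinations of $\partial_zv_1$ and $\partial_zv_2$. These have weight at most $n-d$, and $n-d<n+d-2$. Hence $w_3$ does not depend on $x,y$, so $w_3=\mu z^j$ with $\mu\in\C$ and $j\ge0$. The equation $\Div w=0$ and the third component give
\begin{equation}\label{divcurl}
\partial_xw_1+\partial_yw_2=-\mu jz^{j-1},\qquad
i\lambda(\partial_xw_2-\partial_yw_1)=\mu jz^{j-1}.
\end{equation}

Apply the divergence theorem to the complex-valued field $(w_1,w_2)|_{z=\gamma}$ on the real ellipse $\{Q<1\}$. Its area $S$ equals $\int_{Q=1}|\nabla Q|^{-1}ds$. So \eqref{rim} and \eqref{divcurl} give
\[
-\mu j\gamma^{j-1}S=\tfrac2d\,\mu\gamma^{j-1}S ,
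\]
and $\mu=0$. Then $(w_1,w_2)|_{z=\gamma}$ is the gradient of a harmonic polynomial whose normal derivative vanishes on $\{Q=1\}$. It is therefore zero. Since $\gamma\ne0$ and $w_1,w_2$ are weighted homogeneous, we get $w=0$, a contradiction.
\end{proof}

We can now characterize ellipsoids.

\begin{theorem}\label{thmC}
For an algebraic container $\Omega$, conditions \textup{(1)--(5)} of Theorem C are equivalent.
\end{theorem}

\begin{proof}
Since $P$ is self-adjoint, (3) holds if and only if every $f\in\cV$ lies in a finite-dimensional $P$-invariant subspace of $\cV$. Theorem \ref{known} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ follows. It is clear that (3) implies (4) and (5).

$(4)\Rightarrow(3)$. Let $f\in\cV$. For some $n$, we have $e^{itP}f\in\cV_n$ for uncountably many real $t$. By analyticity this holds for all $t$. So all the vectors $P^jf$ lie in $\cV_n$, and they span the required subspace.

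$(5)\Rightarrow(3)$. Let $0\ne f\in\cV$. For some $n$ there are infinitely many $\lambda$ and vectors $v_\lambda\in\cV_n$ with $Pv_\lambda=\lambda v_\lambda+f$. Let $W$ be the span of these nonzero vectors, so that $PW\subset W+\C f$. Suppose that $f\notin W$. Then $P$, followed by the projection onto $W$ along $f$, is an operator on a finite-dimensional space with infinitely many eigenvalues. This is impossible. Hence $f\in W$, and $W$ is invariant.

$(3)\Rightarrow(1)$. A polynomial mode with nonzero eigenvalue lies in $P\cV$, so (3) implies \eqref{Z}. By Theorem \ref{thmA}, $\psi$ has the form \eqref{bent}. Suppose that $k\ge2$ or that $A$ is not constant. By Theorem \ref{thmB} and (3), $P$ vanishes on $\cV$. By \eqref{curlP}, every polynomial flow is then independent of $z$. This fails for the flow $(F_y,-F_x,0)$ with $F=x\psi$. So $k=1$ and $A$ is constant, and
\[
\Omega=\{(z-\ell-A)^2+cQ<c\}
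\]
is an ellipsoid.
\end{proof}

\begin{remark}
Condition (3) cannot be replaced by the existence of infinitely many polynomial modes. The well-known fields $(x,y,z)\times\nabla(x+iy)^j$, $j\ge1$, are modes with eigenvalue $1/(j+1)$ in every spherical shell centred at the origin.

Theorem \ref{thmC} leaves two weaker hypotheses undecided. We do not know whether $\Omega$ must be an ellipsoid when the polynomial modes only span a dense subspace of $\cH$, or when one only assumes $P\cV\subset\cV$. The second hypothesis concerns a single Neumann problem and involves no frequency parameter. Like the Khavinson--Shapiro conjecture itself, it is not reached by our argument.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR} G. Backus and M. Rieutord, \emph{Completeness of inertial modes of an incompressible inviscid fluid in a corotating ellipsoid}, Phys. Rev. E \textbf{95} (2017), 053116.

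\bibitem{Bry} G. H. Bryan, \emph{The waves on a rotating liquid spheroid of finite ellipticity}, Philos. Trans. Roy. Soc. London A \textbf{180} (1889), 187--219.

\bibitem{CV} Y. Colin de Verdi\`ere and J. Vidal, \emph{The spectrum of the Poincar\'e operator in an ellipsoid}, arXiv:2305.01369.

\bibitem{Gre} H. P. Greenspan, \emph{The Theory of Rotating Fluids}, Cambridge University Press, 1968.

\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on Analytic Differential Equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem{Ive} D. Ivers, \emph{Enumeration, orthogonality and completeness of the incompressible Coriolis modes in a tri-axial ellipsoid}, Geophys. Astrophys. Fluid Dyn. \textbf{111} (2017), 333--354.

\bibitem{KS} D. Khavinson and H. S. Shapiro, \emph{Dirichlet's problem when the data is an entire function}, Bull. London Math. Soc. \textbf{24} (1992), 456--468.

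\bibitem{LR} E. Lundberg and H. Render, \emph{The Khavinson--Shapiro conjecture and polynomial decompositions}, J. Math. Anal. Appl. \textbf{376} (2011), 506--513.

\bibitem{MS} M. Miyanishi and T. Sugie, \emph{Generically rational polynomials}, Osaka J. Math. \textbf{17} (1980), 339--362.

\bibitem{RGV} M. Rieutord, B. Georgeot and L. Valdettaro, \emph{Inertial waves in a rotating spherical shell: attractors and asymptotic spectrum}, J. Fluid Mech. \textbf{435} (2001), 103--144.

\bibitem{SZ} F. Shao and W. Zhan, \emph{Proof of the planar Khavinson--Shapiro conjecture}, arXiv:2608.29909.

\bibitem{Ste} Y. Stein, \emph{The total reducibility order of a polynomial in two variables}, Israel J. Math. \textbf{68} (1989), 109--122.

\bibitem{Suz} M. Suzuki, \emph{Sur les op\'erations holomorphes du groupe additif complexe sur l'espace de deux variables complexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 517--546.

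\end{thebibliography}

\end{document}
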